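\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\hW}{\widehat W}
\newcommand{\GC}{G^{\mathbb C}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}

\title{\bf Existence and uniqueness of BPS domain walls\\
in five dimensional supergravity\\ with non-Abelian gauging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when 5-dimensional $N=2$ supergravity with vector- and
hypermultiplets has a flat BPS domain wall ending in an infrared $AdS_5$
vacuum. The scalar manifolds are only assumed to be complete, and the gauge
algebra is any sum of a compact semisimple and an Abelian algebra. Every wall
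lies in an orbit of the complexified gauge group. An orbit contains a wall with
such an endpoint if and only if the superpotential, minimized over the vector
scalars, attains a positive maximum on the orbit closure. The maximum is the
endpoint, and exactly one such wall passes through each point of the orbit. For
an ultraviolet vacuum with unbroken gauge group the same criterion decides which
relevant deformations flow to a fixed point, and the flow is unique. As
examples we treat the flow of Freedman, Gubser, Pilch and Warner and a family of
flows that lie in no Abelian truncation.
\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence \cite{Mal} a supersymmetric $AdS_5$ vacuum of
gauged supergravity describes a four-dimensional superconformal field theory. A
relevant deformation of this theory starts a renormalization group (RG) flow,
whose dual is a domain wall. If the flow reaches a new fixed point, the wall
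joins the ultraviolet (UV) vacuum to a second vacuum in the infrared (IR)
\cite{GPPZ,FGPW}. The best known example is the wall of Freedman, Gubser, Pilch
and Warner \cite{FGPW}, which was obtained by numerical integration.

The aim of this paper is to decide, for a general class of $N=2$ theories, which
deformations lead to an IR vacuum, which vacuum this is, and how many walls
describe the flow. These are global questions. An IR vacuum is a saddle point of
the superpotential, so the initial values of the vector multiplet scalars have
to be tuned in order to reach it. The flow equations alone do not say whether
the tuning is possible, or whether it is unique.

Flow equations with charged hypermultiplets were derived by Behrndt, Herrmann,
Louis and Thomas \cite{BHLT}, who required an Abelian gauge group and commuting
Killing prepotentials. Ceresole, Dall'Agata, Kallosh and Van Proeyen
\cite{CDKV} found the necessary and sufficient local conditions for a general
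gauging of the theory of \cite{CD}. They consist of a gradient flow and an
algebraic constraint. The same authors embedded the wall of \cite{FGPW} without
the modified gauging used in \cite{BHLT}. The Hessian at critical points was
analysed in \cite{ACDV}, and the moduli spaces of vacua in \cite{LM}. Walls
between two vacua have been constructed in particular models, for instance with
one hypermultiplet on an inhomogeneous space \cite{BD,AL} and in half-maximal
supergravity \cite{BCT}. Tachikawa \cite{Tac} identified the vacuum equations
with $a$-maximization \cite{IW}, and the prepotentials with the Lagrange
multipliers of \cite{Kut}. To our knowledge there is no general existence or
uniqueness theorem for the walls themselves.

Here we prove such a theorem. Let $\hW$ be the infimum of the superpotential
over the vector scalars. We show that the hyperscalars of a wall move in one
orbit $\cO$ of the complexified gauge group. The orbit contains a wall that ends
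in an IR vacuum exactly when $\hW$ has a positive maximum on the closure
$\overline\cO$. The central charge at the endpoint is then
\begin{equation}
a_{IR}\ \propto\ \Big(\max_{\overline\cO}\hW\Big)^{-3},
\end{equation}
and the tuning of the vector scalars has exactly one solution. No homogeneity or
sectional curvature condition is imposed on the scalar manifolds, and the IR
vacuum may be degenerate. The main tool is a variational principle: within its
orbit a BPS wall maximizes the integral $\int e^{2A}dr$ of the warp factor, and
the logarithm of the maximal value is a concave function of the endpoint.

Several ideas are borrowed. Complexified gauge transformations were used for
walls of rigid supersymmetric theories in \cite{INOS}. Our criterion is modelled
on the theorems of Kempf and Ness in geometric invariant theory, and our use of
the \L ojasiewicz inequality follows their gradient flow proofs \cite{CS,GRS}.
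Eq.~(\ref{HM}) below is an analogue of the moment-weight dualities of
\cite{GRS,HS,Hir}, and the convexity of the orbits is an analogue of Shima's
theorem on complete Hessian manifolds \cite{Shi}. The flows in
\cite{CS,GRS,HS,Hir} are of first order on the orbit. A domain wall obeys a
second order equation there, which is why existence and uniqueness need a
separate argument.

In section 2 we collect the properties of the scalar geometry that we need.
Section 3 contains the derivation and ends with the precise statement of the
results. In section 4 we reduce the criterion to linear algebra for a family of
models and give two examples. Section 5 contains our conclusions and a
consequence for Randall--Sundrum walls.

\section{$N=2$ gauged supergravity}

We consider $n_v$ vector multiplets, $n_h\geq1$ hypermultiplets and no tensor
multiplets. We use the normalizations of \cite{CDKV} with unit gauge coupling.
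The scalars $\Phi=(\phi^i,q^u)$ parameterize the product of a very special real
manifold $M_V$ and a quaternionic K\"ahler manifold $M_H$, and
\begin{equation}
S=\int d^5x\sqrt{-g}\,\Big[\tfrac12R-\tfrac12|\partial\Phi|^2-V(\Phi)+\dots\Big].
\end{equation}
Two assumptions are made throughout.
\begin{itemize}
\item[(A1)] $M_V$ and $M_H$ are connected and complete.
\item[(A2)] The Lie algebra $\fg$ of the $n_v+1$ vector fields is the sum of a
compact semisimple and an Abelian algebra.
\end{itemize}
The Abelian part may act on $M_H$ through compact or non-compact isometries, or
trivially. We write $G$ for the simply connected group with Lie algebra $\fg$
and fix an invariant inner product on $\fg$. The letter $c$ denotes positive
constants whose value may change.

The manifold $M_V\subset\fg$ is a hypersurface $C(h)=C_{IJK}h^Ih^Jh^K=1$, where
$C$ is an invariant cubic. Its metric is $|v|_h^2=-3C_{IJK}h^Iv^Jv^K$. By
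\cite{CNS}, completeness implies that $M_V$ is closed in $\fg$ and that
$\cK=\mathbb R_{>0}M_V$ is an open convex cone. In particular $C$ vanishes on
$\partial\cK$. Averaging over the adjoint group shows that $M_V$ contains a
central element of $\fg$.

Positivity of the metric makes $N=C^{1/3}$ concave on $\cK$ and the Hessian of
$\log N$ negative definite. The differential of $N$ at $h\in M_V$ is the
covector $h^\flat$ with components $h_I=C_{IJK}h^Jh^K$. Therefore
\begin{equation}\label{rev}
h^\flat(\xi)\geq N(\xi)\quad(\xi\in\cK),\qquad
c^{-1}|h-\xi|^2\leq h^\flat(\xi)-1\leq c\,|h-\xi|^2 ,
\end{equation}
where the second relation holds for $h,\xi$ in a compact subset of $M_V$. For
$p\in\fg^*$ we define
\begin{equation}
N^*(p)=\inf_{h\in M_V}p(h).
\end{equation}
We need four properties of this geometry.

\medskip\noindent
(V1) {\em One has $|\xi|\leq c\,h^\flat(\xi)$ for $\xi\in\cK$, locally uniformly
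in $h$. Moreover $N^*(p)\geq p(h)-2|p|_h$ whenever the right hand side is
positive, where $|p|_h$ is the norm of $p$ on $T_hM_V$.}

For $0\neq v\in T_hM_V$ the function $N(h+tv)$ is concave with a strict maximum
at $t=0$. The line $h+tv$ therefore leaves $\cK$ in both directions, at zeros of
$C$. So all roots are real, and
\begin{equation}\label{roots}
C(h+tv)=\prod_{n=1}^3(1+t\kappa_n),\qquad
\sum\kappa_n=0,\qquad\sum\kappa_n^2=2|v|_h^2 .
\end{equation}
If $h+v\in\cK$ then $0<1+\kappa_n<3$, and hence $|v|_h\leq2$. Both claims follow
by writing $\xi=h^\flat(\xi)(h+v)$.

\medskip\noindent
(V2) {\em For $\xi\in M_V$ the sets $\{h\in M_V:h^\flat(\xi)\leq c\}$ are
compact.}

Write $\xi=t(h+v)$ with $1\leq t\leq c$. Then $\prod(1+\kappa_n)=t^{-3}$, so
$1+\kappa_n\geq1/(9c^3)$. Differentiating $C(\xi+sh)=\prod(t(1+\kappa_n)+s)$ at
$s=0$ gives $\xi^\flat(h)\leq9c^3$. By (V1) this bounds $h$, and $M_V$ is
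closed.

\medskip\noindent
(V3) {\em The map $(t,h)\mapsto th^\flat$ is a diffeomorphism from
$\mathbb R_{>0}\times M_V$ onto $\{N^*>0\}$, and $N^*(th^\flat)=t$.}

Only surjectivity is not immediate from (\ref{rev}). Let $N^*(p)>0$ and
$\xi\in M_V$. By (V1), $p+\epsilon\xi^\flat$ attains its minimum on $M_V$, so
that $p+\epsilon\xi^\flat=t_\epsilon h_\epsilon^\flat$ with
$t_\epsilon\geq N^*(p)$. Evaluating on $\xi$ bounds $h_\epsilon^\flat(\xi)$, and
(V2) allows us to let $\epsilon\to0$. We write $h(p)$ for the point of $M_V$
determined by $p$.

\medskip\noindent
(V4) {\em Let $\zeta\in\fg$ and let $J(s)$ solve $J''=-\ad_\zeta^2J$ with
$J(0),J(1)\in\cK$. Then $J(s)\in\cK$ on $[0,1]$ and $(\log N(J))''\leq0$, with
strict inequality where $J'\neq0$.}

Put $f=\log N$. Differentiating $f(e^{t\ad_\zeta}J)=f(J)$ twice in $t$ shows
that inside $\cK$
\begin{equation}
f(J)''={\rm Hess}f(J',J')+{\rm Hess}f([\zeta,J],[\zeta,J]).
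\end{equation}
Now replace $\zeta$ by $t\zeta$, $0\leq t\leq1$, keeping the boundary values.
Since $-\ad_\zeta^2\geq0$, the solution is unique and continuous in $t$. It lies
in $\cK$ for $t=0$. As long as it does, $N(J)\geq\min\{N(J(0)),N(J(1))\}$, so it
never reaches $\partial\cK$.

\medskip
We turn to the hypermultiplets. The $SU(2)$ curvatures $\mathcal R^a$,
$a=1,2,3$, are one half of the three K\"ahler forms up to a sign. The Killing
vectors $K_I$ and their prepotentials satisfy \cite{CDKV}
\begin{equation}\label{prepot}
D_uP_I^a=\mathcal R^a_{uv}K_I^v,\qquad
\mathcal R^a_{uv}K_I^uK_J^v=2\epsilon^{abc}P_I^bP_J^c-f_{IJ}^KP_K^a .
\end{equation}
Let $\cT$ be the twistor space of $M_H$. Its points are pairs $z=(q,Q)$, where
the unit vector $Q^a$ selects a complex structure $J_Q$ at $q$. We give $\cT$
the complete invariant metric built from that of $M_H$ and the round metric on
the fibres. It has an integrable complex structure $\mathcal I$, which acts as
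$J_Q$ on horizontal vectors and is preserved by $G$ \cite{Sal}. We define
\begin{equation}
\mu_z(\xi)=\sqrt{\tfrac23}\,\xi^IP_I^a(q)\,Q^a,\qquad
Z=\{z\in\cT:\ P_I(q)\parallel Q\ \mbox{ for all }I\}.
\end{equation}
Put $k_\xi=\sqrt{3/2}\,\xi^IK_I$, absorbing the numerical factor in the bracket
of $\fg$. Let $Y_\xi$ be $-3$ times the horizontal gradient of $\mu(\xi)$. By
(\ref{prepot}) it is the horizontal lift of $\pm J_Qk_\xi$, with a fixed sign,
and so
\begin{equation}\label{Ymu}
Y_\xi\,\mu(\zeta)=-\tfrac13\,g(k_\xi,k_\zeta).
\end{equation}
The vertical part of the lift of $k_\xi$ to $\cT$ is a rotation of $Q$ about
$\xi^IP_I$. On $Z$ it vanishes, and so does the vertical gradient of $\mu(\xi)$.
Changing the sign of $\mathcal I$ if necessary, we thus have
$Y_\xi=\mathcal Ik_\xi$ on $Z$.

\section{BPS domain wall solutions}

We take vanishing gauge fields, scalars depending only on $r$, and
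\begin{equation}
ds^2=e^{2A(r)}(-dt^2+d\vec x^{\,2})+dr^2 .
\end{equation}
Write $h^IP_I^a=\sqrt{3/2}\,WQ^a$ with a unit vector $Q$. According to
\cite{CDKV}, such a configuration preserves four Poincar\'e supercharges if and
only if
\begin{equation}\label{CDKVeq}
A'=W,\qquad\Phi'=-3\,{\rm grad}\,W,\qquad\partial Q^a/\partial\phi^i=0 ,
\end{equation}
and it then solves the field equations. We allow either sign of $W$, which
absorbs the sign choice in \cite{CDKV} and continues solutions smoothly through
$W=0$.

\paragraph{The constraint.}
Since $h$ and $\partial_ih$ span $\fg$, the last condition in (\ref{CDKVeq})
says that $z=(q,Q)\in Z$. The part of $D_r(h^IP_I)$ orthogonal to $Q$ then
vanishes, because $g(J_{Q'}k_h,J_Qk_h)=0$ for $Q'\perp Q$. So $Q$ is parallel
along the wall. Using $g^{ij}\partial_ih_I\partial_jh^J=
-\frac23(\delta_I^J-h_Ih^J)$, the equations become
\begin{equation}\label{flow}
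A'=W=\mu_z(h),\qquad z'=Y_h,\qquad(e^{2A}h^\flat)'=2e^{2A}\mu_z,\qquad z\in Z .
\end{equation}
By a wall we mean a solution of (\ref{flow}). Walls are the gradient lines of
$W(h,z)$ on $M_V\times\cT$ that lie in $M_V\times Z$. Along them
\begin{equation}\label{cthm}
W'=-\tfrac13|\Phi'|^2 .
\end{equation}
By (A1) a wall can therefore be continued as long as $W$ stays bounded.

The condition $z\in Z$ need only be imposed at one point. To see this, follow
$z'=Y_{\xi(r)}$ for any $\xi(r)$, in a parallel frame with $Q=(0,0,1)$. By the
first equation in (\ref{prepot}) and the quaternion algebra, $(P_I^1)'$ and
$(P_I^2)'$ are multiples of $\mathcal R^2(k_\xi,K_I)$ and
$\mathcal R^1(k_\xi,K_I)$. By the second equation, every term in these
expressions contains a factor $P_J^1$ or $P_J^2$. The transverse components thus
obey a homogeneous linear system, and they stay zero if they vanish initially.

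For the rest of the paper we put
\begin{equation}
\hW(z)=N^*(\mu_z)=\inf_{h\in M_V}W(h,z).
\end{equation}

\paragraph{Complexified orbits.}
The vector fields $k_\xi+\mathcal Ik_\zeta$ define a local action of $\GC$ on
$\cT$, which preserves $Z$ by what we have just shown. The action need not be
global, since a flow line of $Y_\xi$ can reach infinity in finite time. Paired
with the right invariant vector fields of $\GC$, these fields span a foliation
of $\GC\times\cT$. Take the leaf through $(1,z)$ with $z\in Z$. We call its
projection $\cO\subset Z$ the orbit of $z$, and we denote its quotient by $G$ by
$\Omega$. There is a local diffeomorphism
\begin{equation}
\iota:\Omega\to\cX=G\backslash\GC .
\end{equation}

By (A2), $\cX$ is a simply connected symmetric space of non-positive curvature.
We use its standard properties \cite{Ebe} and pull its metric back to $\Omega$.
Along a curve, tangent vectors are identified with elements of $\fg$ by a lift
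with $g'g^{-1}\in i\fg$. Parallel fields are then constant, and a curve in
$\Omega$ with velocity $\xi(r)$ is a solution of $z'=Y_{\xi(r)}$, up to a
constant gauge transformation. The invariant objects $\cK$, $N$ and $N^*$ are
defined at every point and are parallel. Jacobi fields along a geodesic with
velocity $\zeta$ obey the equation in (V4). We write $\delta_{xy}$ for the
velocity of the geodesic $[0,1]\to\cX$ from $x$ to $y$. It can be paired with
covectors at either end.

By (\ref{Ymu}), $\mu$ is a one-form on $\Omega$ with
\begin{equation}\label{hess}
(\nabla_\xi\mu)(\zeta)=-\tfrac13\,g(k_\xi,k_\zeta).
\end{equation}
The metric $|\xi|^2+|k_\xi|^2$ on $\Omega$ is complete. Indeed, a curve of
finite length lifts to a convergent curve in $\GC\times\cT$, and a foliation
chart shows that the limit lies on the same leaf.

We claim that {\em $\iota$ is injective and its image is geodesically convex.}
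For $t>0$ consider $R_t(x)=\exp_{\iota(x)}(-t\mu_x)$, where the index of $\mu$
is raised with the metric. The vector $dR_t(\xi)$ is the endpoint value of the
Jacobi field with $J(0)=\xi$ and $J'(0)=-t\nabla_\xi\mu$. Since $|J|^2$ is
convex,
\begin{equation}
|dR_t(\xi)|^2\geq|\xi|^2+\tfrac23t\,|k_\xi|^2 .
\end{equation}
So $R_t$ is a local diffeomorphism whose pulled back metric is complete. It is
therefore a covering of $\cX$, and hence a diffeomorphism. Given
$x,y\in\Omega$, let $d$ be the distance between $\iota(x)$ and $\iota(y)$, and
let $\beta_t$ be the preimage under $R_t$ of the geodesic from $R_t(x)$ to
$R_t(y)$. Then
\begin{equation}
\int_0^1\Big(|\beta_t'|^2+\tfrac23t\,|k_{\beta_t'}|^2\Big)
\leq\big(d+t|\mu_x|+t|\mu_y|\big)^2,\qquad\int_0^1|\beta_t'|^2\geq d^2 .
\end{equation}
Thus $\beta_t$ has bounded energy in the complete metric as $t\to0$. A
subsequence converges to a path in $\Omega$ from $x$ to $y$ with
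$\int|\beta'|^2\leq d^2$. This path projects to the geodesic, and it is constant
if $d=0$. The claim follows.

We now regard $\Omega$ as an open convex subset of $\cX$. By (\ref{hess}),
$\mu=dF$ for a concave function $F$. Integrating (\ref{hess}) along a geodesic
also bounds the distance in $\cT$ between the gauge orbits that belong to
$x,y\in\Omega$:
\begin{equation}\label{dist}
{\rm dist}(Gz_x,Gz_y)^2\leq3\,(\mu_x-\mu_y)(\delta_{xy}).
\end{equation}

\paragraph{The variational principle.}
Call a piecewise $C^1$ curve timelike if its velocity lies in $\cK$, and unit
timelike if it lies in $M_V$. A wall is a unit timelike curve $\gamma$ in
$\Omega$ with $\gamma'=h$, and we may set $A=F(\gamma)$. The third equation in
(\ref{flow}) is precisely the Euler--Lagrange equation of the reparameterization
invariant functional
\begin{equation}\label{ell}
\ell(\gamma)=\int e^{2F(\gamma)}N(\gamma')\,dr .
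\end{equation}

Let $\gamma_0,\gamma_1$ be timelike curves in $\Omega$. Parameterize each by
$\sigma\in[0,1]$ so that $e^{2F}N(\partial_\sigma\gamma)$ is constant, and let
$s\mapsto\gamma_s(\sigma)$ be the geodesic from $\gamma_0(\sigma)$ to
$\gamma_1(\sigma)$. Then $\partial_\sigma\gamma_s$ is a Jacobi field in $s$. By
(V4) each $\gamma_s$ is timelike, and
\begin{equation}\label{I}
I(s)=\int\big[2F(\gamma_s)+\log N(\partial_\sigma\gamma_s)\big]d\sigma
\end{equation}
is concave. Jensen's inequality gives $\log\ell(\gamma_s)\geq I(s)$, with
equality at $s=0,1$. Hence
\begin{equation}\label{logconc}
\log\ell(\gamma_s)\geq(1-s)\log\ell(\gamma_0)+s\log\ell(\gamma_1).
\end{equation}
If $\gamma_0$ is a wall and $\gamma_1$ has the same endpoints, then $I'(0)=0$
and so $I(1)\leq I(0)$. Thus {\em every segment of a wall maximizes $\ell$ among
the timelike curves with the same endpoints.}

The same argument with $F=0$ applies to timelike geodesics of $\cX$. It shows
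that if a unit timelike curve in $\cX$ runs from $y$ to $x$ in time $t$, then
\begin{equation}\label{twin}
\delta_{yx}\in\cK,\qquad N(\delta_{yx})\geq t .
\end{equation}
Indeed, the first relation holds for short initial pieces of the curve. While it
holds it implies the second, which keeps $\delta_{yx}$ away from $\partial\cK$.

Let $T(x)\in(0,\infty]$ be the supremum of $\ell$ over the timelike curves in
$\Omega$ that end at $x$. If $\hW(x)>0$, then concavity of $F$ and (\ref{twin})
give $F(y)\leq F(x)-t\,\hW(x)$ along any such curve, so that
\begin{equation}\label{Tup}
T(x)\leq\frac{e^{2F(x)}}{2\hW(x)} .
\end{equation}
By (\ref{logconc}), $u=\log T$ is concave. Since $\Omega$ is open and convex,
$u$ is finite everywhere once it is finite at one point. This is the case
whenever
\begin{equation}
w=\sup_{\cO}\hW
\end{equation}
is positive.

\paragraph{Geodesic rays.}
Assume $\hW(x_0)>0$ at some point, and suppose that
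$\gamma:(-\infty,0]\to\Omega$ is unit timelike with $\mu(\gamma')\leq w_1$ for a
constant $w_1$. We show two things.
\begin{itemize}
\item[(R1)] Every $x\in\Omega$ can be reached by a timelike curve in $\Omega$
from $\gamma(r)$, for all sufficiently negative $r$.
\item[(R2)] There is a smooth vector field $\eta$, with values in a single
adjoint orbit in $M_V$, such that $\mu(\eta)\leq w_1$ on $\Omega$. The rays
$\exp_x(-s\eta)$, $s\geq0$, are mutually asymptotic integral curves of $-\eta$
and stay in $\Omega$.
\end{itemize}
Put $\eta_r(x)=\delta_{\gamma(r)x}/|r|\in T_x\cX$. Concavity of $F$ gives
$\mu_x(\eta_r(x))\leq w_1+o(1)$ as $r\to-\infty$. Let $e\in M_V$ be central. It
generates a translation $x\mapsto x+te$ along a Euclidean factor of $\cX$. For
large fixed $t$ the geodesic from $\gamma(0)$ to $x+te$ is timelike, so
(\ref{twin}) yields
\begin{equation}\label{avg}
\eta_r(x)+te/|r|\in\cK,\qquad N\big(\eta_r(x)+te/|r|\big)\geq1 .
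\end{equation}
By (V1) and (V3), $\eta_r(x_0)$ is bounded. Along a subsequence it converges to
a non-zero vector, and $\gamma(r)$ then converges to a point at infinity of
$\cX$. Consequently $\eta_r(x)$ converges for every $x$, to a vector $\eta(x)$
of constant length such that $-\eta(x)$ points to this point at infinity. The
stabilizer of that point in $\GC$ is transitive on $\cX$, so $\eta$ is smooth
and takes values in one adjoint orbit.

In the limit $\mu(\eta)\leq w_1$, and (\ref{avg}) gives $\eta\in\cK$ and
$N(\eta)\geq1$. This proves (R1), because $\cK$ is open and $\Omega$ is convex.
Evaluating at $x_0$ shows $w_1>0$, so we may rescale to $N(\eta)=1$. Along each
ray $\mu(\eta)$ grows at the rate $|k_\eta|^2/3$ and is bounded by $w_1$. By
completeness the ray never leaves $\Omega$, which proves (R2).

From (R2) we get $w\leq w_1$. Conversely, if $0<w<\infty$, there is a curve with
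$w_1=w$. It is obtained by solving $\gamma'=h(\mu_\gamma)$ backwards from $x_0$.
Along it $\mu(\gamma')=\hW\leq w$ and $\hW'=-|k_{\gamma'}|^2/3$. On a finite
interval $z$ therefore converges to a point with $\hW>0$, and by (V3) the
solution continues. Since a ray is itself a curve of the kind considered, we
conclude that for $w>0$
\begin{equation}\label{HM}
w=\min\Big\{\lim_{s\to\infty}\mu_{\exp_x(-s\xi)}(\xi)\ :\
\xi\in M_V,\ \ \exp_x(-s\xi)\in\Omega\ \mbox{ for all }s\geq0\Big\},
\end{equation}
where the minimum of the empty set is $\infty$. For $0<w<\infty$ we fix $\eta$
with $w_1=w$. Using its rays as trial curves gives
\begin{equation}\label{omega}
\omega\equiv\frac{e^{2F}}{2T}\ \leq\ w .
\end{equation}

\paragraph{Existence and uniqueness.}
Call a wall {\em regular} if it extends to $r=-\infty$ and $A'=W$ has a finite
positive limit $W_\infty$ there. Every wall that ends in an IR $AdS_5$ vacuum is
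regular, after orienting $r$ suitably.

Along a regular wall $|{\rm grad}\,W|^2$ is integrable near $-\infty$ by
(\ref{cthm}), so the gradient tends to zero along a sequence. Then (V1) gives
$w\geq W_\infty$, and (R2) gives $w\leq W_\infty$. A regular wall therefore
requires $0<w<\infty$, and it has $W_\infty=w$. By (R1) any timelike curve
ending at $\gamma(r)$ can be extended backwards so that it starts on the wall.
Since the wall is maximizing,
\begin{equation}\label{calib}
T(\gamma(r))=\int_{-\infty}^re^{2A}dr .
\end{equation}

Now assume only $0<w<\infty$. We construct the walls from $T$ by a dynamic
programming argument of the type described in \cite{CaS}. Let $p/T(x)$ be any
supergradient of the concave function $u$ at $x$, so that
\begin{equation}\label{super}
T(\exp_xv)\leq T(x)+p(v)+O(|v|^2).
\end{equation}
Appending a short geodesic to a curve gives
$T(\exp_x\epsilon\xi)\geq T(x)+\epsilon e^{2F(x)}-O(\epsilon^2)$ for every
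$\xi\in M_V$. Hence $N^*(p)\geq e^{2F(x)}$, and by (V3) $p=th^\flat$ with
$t\geq e^{2F(x)}$.

For the opposite inequality take a curve ending at $x$ with
$\ell\geq T(x)-\epsilon^2$. By (\ref{twin}) a curve inside the ball of radius
$\epsilon$ about $x$ has $\ell=O(\epsilon)$. For small $\epsilon$ our curve
therefore has a last point $y$ at distance $\epsilon$ from $x$. With
$\delta=\delta_{yx}$, eqs.\ (\ref{twin}), (\ref{super}) and (\ref{rev}) give
\begin{equation}
T(x)-\epsilon^2\leq T(y)+e^{2F(x)}N(\delta)+O(\epsilon^2)
\leq T(x)-\big(t-e^{2F(x)}\big)h^\flat(\delta)+O(\epsilon^2).
\end{equation}
Since $h^\flat(\delta)\geq\epsilon/c$ by (V1), we find $t=e^{2F(x)}$.

The supergradients at $x$ form a convex set, while by (\ref{rev}) and (V3) a
positive level set of $N^*$ contains no line segment. So the supergradient is
unique at every point, and a concave function with this property is $C^1$. We
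have obtained a continuous unit timelike vector field $H$ on $\Omega$ with
\begin{equation}\label{HJ}
dT=e^{2F}H^\flat,\qquad du=2\omega H^\flat .
\end{equation}

By (\ref{rev}), the value of $\ell$ on a timelike curve is at most the increase
of $T$, with equality exactly for integral curves of $H$. These exist locally by
Peano's theorem. Being $C^1$ maximizers of $\ell$, they satisfy the
Euler--Lagrange equation in integrated form, so they are smooth walls. A wall is
fixed by its initial position and velocity. Hence the wall through $x$ with
velocity $H(x)$ is an integral curve of $H$ on its whole interval of existence.

On this wall $\omega'=2\omega(W-\omega)$ by (\ref{omega}) and (\ref{HJ}).
Concavity of $u$ gives $0\geq(\nabla_rdu)(h)=2\omega'$, where we used
$(h^\flat)'(h)=0$. Therefore
\begin{equation}\label{chain}
\hW\leq W\leq\omega\leq w .
\end{equation}
So $W$ is bounded and increases as $r$ decreases, and the wall extends to
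$r=-\infty$. The limit of $W$ is positive because $\int e^{2A}dr\leq T$ is
finite. The wall is thus regular. Conversely, (\ref{calib}) shows that every
regular wall is an integral curve of $H$. Hence {\em exactly one regular wall
passes through each point of $\Omega$.}

We also need an estimate for the vector scalars. Along the rays of $\eta$,
eq.~(\ref{omega}) gives $u\geq{\rm const}-2ws$. Concavity then forces
$du(\eta)\leq2w$, that is, $H^\flat(\eta)\leq w/\omega$. On a regular wall
$\omega$ is bounded below by a positive constant for $r\leq0$. By (V2), $h$
stays in a compact set there, and (\ref{rev}) yields
\begin{equation}\label{heta}
|h-\eta|^2\leq c\,(w-W)\qquad(r\leq0).
\end{equation}

\paragraph{The infrared endpoint.}
If a regular wall converges to $(h_*,z_*)$, the limit is a critical point of
$W$. Thus $\mu_{z_*}=wh_*^\flat$ and $k_{h_*}=0$, which are the equations of a
supersymmetric $AdS_5$ vacuum \cite{CDKV}. In particular $\hW$ attains the value
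$w$ at $z_*\in\overline\cO$. We now prove the converse. Let $0<w<\infty$ and
suppose that $\hW(z_*)=w$ for some $z_*\in\overline\cO$.

First take $z_n\in\cO$ with $z_n\to z_*$, and let $(h_n,z_n)$ be the initial
data of the regular walls through these points. By (\ref{chain}),
$W(h_n,z_n)\to w$. By (V1), (V3) and (\ref{rev}), $h_n\to h_*=h(\mu_{z_*})$.
The function $W$ is real analytic, because $M_H$ is Einstein \cite{DK} and the
prepotentials are components of $\nabla K_I$. The \L ojasiewicz inequality
\cite{Loj} thus gives $|w-W|^\theta\leq c\,|{\rm grad}\,W|$ near $(h_*,z_*)$ for
some $\frac12<\theta<1$.

Since $E=w-W\geq0$ on regular walls, the length travelled backwards inside this
neighbourhood is at most $c\,E(h_n,z_n)^{1-\theta}$. For large $n$ the walls
therefore never leave the neighbourhood. They converge, and their limits tend to
$(h_*,z_*)$. We refer to this as the trapping property. On these walls
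$E'\geq E^{2\theta}/c$, so $E=O(|r|^{-1/(2\theta-1)})$ is integrable at
$-\infty$.

Call a regular wall {\em fast} if $w-W\in L^1(-\infty,0)$. We have just found a
convergent fast wall, which we denote by $\gamma_0$. On any fast wall,
(\ref{heta}), (\ref{cthm}) and $\mu=Wh^\flat+\frac12(h^\flat)'$ imply
\begin{equation}\label{L2}
h-\eta\in L^2,\qquad\mu-w\eta^\flat\in L^2 .
\end{equation}

To compare $\gamma_0$ with other curves we need the derivative of $\eta$. At a
given point choose a Cartan subalgebra containing $\eta$. By equivariance it
contains $\eta^\flat$ as well. The bounded Jacobi fields along the rays give
$\nabla_v\eta=|\alpha(\eta)|v$ for $v$ in the real root plane of a root
$\alpha$, and $\nabla_v\eta=0$ for $v$ in the Cartan subalgebra. Equivariance of
$h\mapsto h^\flat$ then gives $\nabla_v\eta^\flat=\pm\alpha(\eta^\flat)v$ on the
planes with $\alpha(\eta)\neq0$, and zero in the remaining directions. So
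$\nabla\eta^\flat$ is symmetric, and there is a function $b$ with
\begin{equation}\label{buse}
\eta^\flat=db,\qquad|{\rm Hess}\,b\,(v,v)|\leq c\,\langle\nabla_v\eta,v\rangle .
\end{equation}

Let $\gamma_1:(-\infty,0]\to\Omega$ be any curve with $\gamma_1'-\eta\in L^2$.
Put
\begin{equation}
\delta=\delta_{\gamma_0(r)\gamma_1(r)},\qquad
B=\langle\eta_{\gamma_1}-\eta_{\gamma_0},\delta\rangle\geq0,\qquad
f=|\gamma_0'-\eta|+|\gamma_1'-\eta|\in L^2 .
\end{equation}
The first variation of the distance gives
$\frac12(|\delta|^2)'\geq B-f|\delta|$. Every $L^2$ function $f_1$ satisfies
$\int_r^0|f_1|=o(|r|^{1/2})$. We obtain in turn
\begin{equation}\label{comp}
|\delta|=o(|r|^{1/2}),\qquad
\int_r^0|f_1||\delta|=o(|r|)\quad\mbox{for all }f_1\in L^2,\qquad
\int_r^0B=o(|r|).
\end{equation}

We use this first to bound $\Psi=F-wb$. On a regular wall
\begin{equation}\label{Psi}
-\Psi'=(w-W)+w\big(\eta^\flat(h)-1\big),
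\end{equation}
and both terms are non-negative. On $\gamma_0$ both are integrable, so $\Psi$
has a finite limit $\Psi_*$ there. Given $y\in\Omega$, take
$\gamma_1(r)=\exp_y(r\eta)$. From $\mu(\eta)\leq w$, concavity of $F$ and
(\ref{buse}) we get for $r\leq0$
\begin{equation}
\Psi(y)\leq\Psi(\gamma_1(r))\leq
\Psi(\gamma_0(r))+(\mu-w\eta^\flat)_{\gamma_0}(\delta)+cB .
\end{equation}
Averaging over $r$ with (\ref{L2}) and (\ref{comp}) gives $\Psi(y)\leq\Psi_*$.
By (\ref{Psi}), every regular wall is therefore fast.

Now let $\gamma_1$ be any regular wall. Eq.~(\ref{buse}) gives
$|(\eta^\flat_{\gamma_0}-\eta^\flat_{\gamma_1})(\delta)|\leq cB$. Together with
(\ref{dist}), (\ref{L2}) and (\ref{comp}) this implies
\begin{equation}
\int_r^0{\rm dist}\big(Gz_{\gamma_0},Gz_{\gamma_1}\big)^2=o(|r|).
\end{equation}
So along a sequence $r_n\to-\infty$, gauge transforms of $z_{\gamma_1(r_n)}$
converge to the endpoint $z_\infty$ of $\gamma_0$. Since $\hW(z_\infty)=w$, the
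trapping property holds at $z_\infty$. It shows that $\gamma_1$ converges, and
that its endpoint lies in $\overline Gz_\infty$. Here $\overline G$ is the
closure of the gauge group in the isometry group of $M_H$, whose orbits are
closed. The trapping property also shows that every maximum of $\hW$ on
$\overline\cO$ is a limit of endpoints, so it lies in $\overline Gz_\infty$ too.

One sufficient condition is worth recording. On a regular wall $h$ is bounded
and $h'\to0$ along a sequence, so $\mu$ is bounded and $\hW\to w$ along that
sequence. Hence, for $0<w<\infty$, the maximum is attained whenever $\mu$ is
proper on $\overline\cO$.

\paragraph{The ultraviolet boundary condition.}
Let $(e,z_0)$ be a supersymmetric $AdS_5$ vacuum in which $G$ is unbroken. Then
$e$ is central, $G$ fixes $z_0$, and $\mu_{z_0}=w_0e^\flat$ with $w_0>0$. By a
{\em relevant deformation} we mean a point $\lambda\in Z$ whose trajectory under
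$Y_e$ converges exponentially to $z_0$. In the dual theory $\lambda$ encodes
relevant superpotential couplings and expectation values of chiral operators.
Let $x_\lambda\in\Omega$ be the base point of the orbit of $\lambda$. We say
that a wall in this orbit has source $\lambda$ if
\begin{equation}\label{source}
\gamma(r)-re\ \to\ x_\lambda\qquad(r\to+\infty).
\end{equation}
This fixes the leading behaviour of the hyperscalars. It leaves free the
coefficients of $e^{-2A}$ in the $n_v$ vector scalars.

Elements of $\GC$ near the identity act on a neighbourhood of $z_0$ by uniformly
Lipschitz maps that fix $z_0$ and commute with $Y_e$. It follows that every wall
converging exponentially to $(e,z_0)$ has a source, after a shift of $r$. It
also follows that for a small closed ball $U$ about $x_\lambda$ and large $t$
one has $U+te\subset\Omega$. On this set
\begin{equation}\label{muUV}
\mu-w_0e^\flat=O(e^{-\epsilon t}),\qquad\nabla\mu=O(e^{-\epsilon t})
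\end{equation}
for some $0<\epsilon<2w_0$. In particular $w\geq w_0$. Assume now that
$w<\infty$. Trial curves in the direction $e$ give $\limsup\omega\leq w_0$ on
$U+te$ as $t\to\infty$. Since $\hW\to w_0$, eq.~(\ref{chain}) shows that
\begin{equation}\label{HUV}
\omega\to w_0,\qquad H\to e\qquad\mbox{uniformly on }U+te .
\end{equation}

Normalize $F$ by $F(x_\lambda+te)-w_0t\to0$, and define $\tau$ by
$d\tau=e^\flat$, $\tau(x_\lambda)=0$. Define $s$ by $2w_0T=e^{2w_0s}$. By
(\ref{HUV}), $s(x+te)-t\to\tau(x)$ uniformly for $x\in U$. On a regular wall we
use $s$ as the parameter and put $y=\gamma-se$ and $\pi=\omega h^\flat$. Since
$ds/dr=\omega/w_0$, the flow equations become
\begin{equation}\label{UVsys}
\frac{dy}{ds}=\frac{w_0\,h(\pi)}{N^*(\pi)}-e,\qquad
\nabla_s\pi=2w_0\big(\mu_{y+se}-\pi\big).
\end{equation}

Let $U_0$ be the intersection of $\{\tau=0\}$ with the ball of half the radius.
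Start the regular wall at $x+te$, with $x\in U_0$ and $t$ large. Initially
$y-x$ and $\pi-w_0e^\flat$ are $o(1)$ as $t\to\infty$. While $y\in U$, the
second equation and (\ref{muUV}) show that $\pi-w_0e^\flat$ decays exponentially
and that its norm has integral $o(1)$. By the first equation $y$ then moves by
$o(1)$. So the wall exists for all larger $s$ and converges to $(e,z_0)$, and
$y$ has a limit $y_\infty(x)$.

This limit is continuous in $x$, because $H$ is continuous and the convergence
is uniform. It lies in $\{\tau=0\}$, because $s(y+se)=s$, and it is uniformly
close to $x$. By Brouwer's fixed point theorem $y_\infty(x)=x_\lambda$ for some
$x\in U_0$. As $s-r$ converges, a shift of $r$ gives a regular wall with source
$\lambda$.

Finally, let $\gamma_0,\gamma_1$ be two regular walls with source $\lambda$. By
(\ref{HUV}) both solve (\ref{UVsys}) with $y\to x_\lambda$ and
$\pi-w_0e^\flat=O(e^{-\epsilon s})$. In local coordinates the differences
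$\Delta y$ of $y$ and $\Delta\pi$ of $\pi-w_0e^\flat$ obey
\begin{equation}
|\partial_s\Delta y|\leq c\,|\Delta\pi|+c\,e^{-\epsilon s}|\Delta y|,\qquad
|\partial_s\Delta\pi+2w_0\Delta\pi|\leq
c\,e^{-\epsilon s}\big(|\Delta y|+|\Delta\pi|\big).
\end{equation}
Suppose both differences are $O(e^{-as})$ with $0\leq a<2w_0$. The second
inequality improves the rate of $\Delta\pi$ to any value below
$\min(a+\epsilon,2w_0)$. Integrating the first from $s=\infty$ does the same for
$\Delta y$. By iteration both are $O(e^{-as})$ for every $a<2w_0$.

Compare the two walls at equal values of $T$, and put
\begin{equation}
m=(dT_{\gamma_0}-dT_{\gamma_1})(\delta)=2T(\pi_0-\pi_1)(\delta),\qquad
\delta=\delta_{\gamma_0\gamma_1}.
\end{equation}
Concavity of $u$ gives $m\geq0$, and the decay estimate gives $m\to0$ as
$s\to\infty$. With $\sigma=T$ as the parameter both walls have
$e^{2F}N(\partial_\sigma\gamma)=1$. Form (\ref{I}) on an interval $[T_1,T_2]$.
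Its derivatives at the two ends of the interpolation are boundary terms, and
\begin{equation}
m(T_2)-m(T_1)=I'(0)-I'(1)\geq0 .
\end{equation}
So $m$ is non-negative, non-decreasing and tends to zero. Hence $m=0$ and $I$ is
affine. By the strict inequality in (V4), $\nabla_\sigma\delta=0$. Since
$\delta\to0$, the two walls coincide.

\paragraph{Results.}
Under (A1) and (A2) we have proved the following. Let $\cO\subset Z$ be a
complexified gauge orbit and $w=\sup_\cO\hW$.
\begin{itemize}
\item[(I)] {\em Every $(h,z)\in M_V\times\cO$ is the initial value of a wall.
The wall stays in $\cO$, and each of its segments maximizes (\ref{ell}).}
\item[(II)] {\em $\cO$ contains a regular wall if and only if $0<w<\infty$. In
that case, for each $z\in\cO$ there is exactly one $h\in M_V$ for which the wall
is regular. All these walls have $A'\to w$ in the IR, and $w$ is given by
(\ref{HM}).}
\item[(III)] {\em $\cO$ contains a wall ending in an IR $AdS_5$ vacuum if and
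only if $\hW$ attains a positive maximum on $\overline\cO$. The maxima then lie
on one orbit of $\overline G$, and every regular wall in $\cO$ ends on one of
them.}
\item[(IV)] {\em Let $\lambda\in\cO$ be a relevant deformation of a vacuum with
unbroken gauge group. There is exactly one regular wall with source $\lambda$ if
$w<\infty$, and none otherwise. It ends in a vacuum precisely under the
condition of (III), and then $a_{IR}/a_{UV}=(w_0/w)^3$.}
\end{itemize}
Walls are counted up to a constant shift of $A$, and in (IV) up to constant
gauge transformations. The last formula uses $a\propto W^{-3}$ \cite{FGPW}.

In the dictionary of \cite{Tac}, $W^{-3}$ is the trial $a$-function. Thus
$\hW^{-3}$ is the result of $a$-maximization at fixed couplings, as in
\cite{Kut}. Statement (III) says that the IR central charge is the {\em global}
minimum of this function over the closure of the complexified flavour orbit of
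the couplings. It follows that the IR theory is independent of the wave function
normalizations in the UV, which only move $\lambda$ within its orbit.

\section{Examples of BPS domain walls}

We take $M_H=SU(2,n)/S(U(2)\times U(n))$, which for $n=1$ is the universal
hypermultiplet. It is the space of complex $n\times2$ matrices of operator norm
less than one. The circle that rotates the phase of the second column fixes a
unit ball $\mathbb B\subset\mathbb C^n$, with coordinate $z$ and metric
$2|dz|^2$ at the origin. Along $\mathbb B$ this circle rotates the complex
structures about an axis $Q$. The prepotential of any generator that commutes
with the circle is therefore parallel to $Q$ on $\mathbb B$.

We let $\fg$ act through this circle and through $U(n)$. Such a gauging is
specified by a character $\vartheta$ of $\fg$ and a representation by Hermitian
$n\times n$ matrices $\rho(\xi)$. Then $\mathbb B\subset Z$, and
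\begin{equation}\label{ball}
Y_\xi=-\rho(\xi)z,\qquad
\mu_z(\xi)=\vartheta(\xi)+\frac{z^\dagger\rho(\xi)z}{3(1-|z|^2)} .
\end{equation}
The second formula follows from the first and $Y_\xi=-3\,{\rm grad}\,\mu(\xi)$
in the invariant metric of the ball. The manifold $M_V$ is still arbitrary. We
assume that $\vartheta=w_0e^\flat$ with $w_0>0$ and that $\rho(e)>0$. The origin
is then a UV vacuum, and every $\lambda\in\mathbb B$ is a relevant deformation.
Its orbit is $\mathbb B\cap\GC\lambda$, since $|g\lambda|^2$ is convex on $\cX$.
The function $\mu(e)$ is proper on $\mathbb B$, so every regular wall in
$\mathbb B$ ends in a vacuum.

The rays in (\ref{HM}) are $z(s)=e^{s\rho(\xi)}g\lambda$. Such a ray stays in
$\mathbb B$ if and only if $g\lambda$ has no component along the positive
eigenvalues of $\rho(\xi)$, and then $\mu(\xi)\to\vartheta(\xi)$. Call
$\xi\in\cK$ {\em admissible} if this eigenvalue condition holds for some
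$g\in\GC$. We need not require $|g\lambda|<1$, because this can be arranged by
applying $e^{-t\rho(e)}$. By (IV), {\em $\lambda$ flows to an IR vacuum if and
only if an admissible $\xi$ exists. The flow is then unique, and}
\begin{equation}\label{amax}
\frac{a_{IR}}{a_{UV}}=\max_{\xi\ {\rm admissible}}\frac{C(\xi)}{e^\flat(\xi)^3}.
\end{equation}

As a check, take $n=1$ and
\begin{equation}
C=\xi^0(\xi^1)^2,\qquad\vartheta=\tfrac12\xi^0+\xi^1,\qquad
\rho=3\big(\xi^1-\tfrac12\xi^0\big).
\end{equation}
With $h=(\varrho^4,\varrho^{-2})$ and $|z|=\tanh\chi$, eq.~(\ref{ball}) gives
\begin{equation}
W=\frac1{4\varrho^2}\Big[3\varrho^6+2-(\varrho^6-2)\cosh2\chi\Big].
\end{equation}
Up to its overall sign this is the superpotential of \cite{FGPW,BHLT}. Here
$\xi$ is admissible when $\xi^0\geq2\xi^1$. The maximum of
$27\xi^0(\xi^1)^2/(\xi^0+2\xi^1)^3$ lies at $\xi^0=2\xi^1$, that is at
$\varrho^6=2$, and has the known value $27/32$. This proves the existence and
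uniqueness of the wall of \cite{FGPW} without numerical integration.

For a non-Abelian example we replace $\xi^1$ by a Hermitian $2\times2$ matrix
$\Xi$. Then $\fg=\mathfrak u(1)\oplus\mathfrak u(2)$ and
$M_V=SO(1,1)\times SO(3,1)/SO(3)$. We take $n=6$, with three doublets
$z_1,z_2,z_3$, and
\begin{equation}
C=\xi^0\det\Xi,\qquad\vartheta=\tfrac12(\xi^0+{\rm tr}\,\Xi),\qquad
\rho_j=3(\Xi-c_j\xi^0),\qquad
(c_1,c_2,c_3)=\big(\tfrac13,\tfrac12,\tfrac23\big).
\end{equation}
Let the sources $\lambda_1,\lambda_2,\lambda_3\in\mathbb C^2$ be pairwise
linearly independent. This property is shared by all points of the orbit.

Set $\xi^0=1$ and let $0<x\leq y$ be the eigenvalues of $\Xi$. Admissibility
requires $x\leq\frac13$, since $g\lambda_1\neq0$. It also requires
$y\leq\frac12$, since otherwise $g\lambda_1$ and $g\lambda_2$ would lie on the
same eigenline. Both bounds are attained by taking $\lambda_1$ as the
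eigenvector for $x$. The function $27xy/(1+x+y)^3$ increases in both variables
in this range. So there is a unique flow, with
\begin{equation}
\frac{a_{IR}}{a_{UV}}=\frac{972}{1331}.
\end{equation}
At its endpoint $z_3=0$, $z_1\perp z_2$, and
$(|z_1|^2,|z_2|^2)=(1-|z|^2)(\frac5{12},\frac19)$. Indeed this point lies in
$\overline\cO$, and (\ref{ball}) gives $\hW=\frac{11}{12}6^{1/3}=w$ there.
Restricting (\ref{amax}) to $g=1$ and a Cartan subalgebra in general position
would force $x,y\leq\frac13$ and give the wrong value $81/125$.

No wall in this orbit lies in an Abelian truncation. Suppose that the matrix
part of $h(r)$ were diagonal in a fixed orthonormal basis on some interval. By
(\ref{flow}) the same would hold for $\mu$, so that
$\sum_jz_{j1}\bar z_{j2}=0$ there. Up to a common non-vanishing factor, the
$j$-th term is a constant times $\exp(6c_j\int h^0dr)$. These three functions
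are linearly independent, because $h^0>0$. So each term vanishes, and each $z_j$
lies along one of the two basis vectors. This contradicts their pairwise
independence.

\section{Conclusions}

The flow equations of \cite{BHLT,CDKV} describe BPS domain walls locally. We
have solved the corresponding global problem for walls with an $AdS_5$ region in
the IR. Statements (II)--(IV) give necessary and sufficient conditions for
existence, establish uniqueness, and locate the IR vacuum without integrating
the equations. They apply to non-Abelian gaugings and to arbitrary complete
scalar manifolds. The second example of section 4 shows that the non-Abelian
case contains flows between two vacua that cannot be found in any Abelian
truncation.

The method also gives a criterion for smooth walls of Randall--Sundrum type
\cite{RS}, in which $A'$ has a finite positive limit at $r=-\infty$ and a finite
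negative limit at $r=+\infty$. The reflection $(r,Q)\to(-r,-Q)$ maps walls to
walls. By (II), both $\sup_\cO N^*(\mu)$ and $\sup_\cO N^*(-\mu)$ must therefore
be positive and finite. Assume this, write $T_-=T$, and let $T_+(x)$ be the
supremum of $\ell$ over the timelike curves that start at $x$. Then
$dT_\pm=\mp e^{2F}H_\pm^\flat$ by (\ref{HJ}), so the concave function
$\log T_-+\log T_+$ is critical exactly where $H_-=H_+$ and $T_-=T_+$. The wall
through such a point is regular at both ends, and by (\ref{calib}) every wall
that is regular at both ends contains such a point. Hence the orbit carries a
Randall--Sundrum wall if and only if this function attains its maximum.

Several cases remain open. Our concavity arguments use (A2), so they do not
cover non-compact semisimple gauge groups. Statement (IV) assumes that the UV
vacuum has no massive vector multiplets, although (I)--(III) make no reference
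to a UV vacuum. Tensor multiplets and curved walls have not been considered.

\end{document}
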